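\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\GFT}{\operatorname{GFT}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\BO}{\operatorname{BO}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dd}{\,\mathrm d}

\title{Beyond $1/e$: The Generalized Random Offerer Is as Efficient\\ in Bipartite Matching Markets as in Bilateral Trade}
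\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gains from trade (GFT) of the Generalized Random-Offerer (GRO) mechanism in two-sided markets with independent types.
Bei, Wu, and Zhou proved that GRO obtains a $1/e$ fraction of first-best GFT under downward-closed feasibility, and that one knapsack constraint makes this fraction tight.
They left open the guarantee for ordinary bipartite matching.
We show that this guarantee is \emph{exactly} the worst-case ratio $\rho$ of the random-offerer mechanism in bilateral trade, so competition among traders costs nothing in the worst case.
The same equality holds for double auctions with a matroid constraint on each side, and for disjoint trading edges under any matroid constraint.
We also prove $\rho\ge3/8$, so the $1/e$ bound is not tight in any of these markets.
The earlier analysis counts only one-sided profits, and no such analysis can pass $1/e$.
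Ours counts information rents as well.
Its main step is a pointwise inequality showing that when a competitor takes away a trader's rent, the market receives compensating profit.
\end{abstract}

\section{Introduction}

A two-sided market creates value by moving items from sellers with low costs to buyers with high values.
The total surplus of the trades is called the \emph{gains from trade} (GFT), and its expected maximum is the \emph{first best}.
With private types, incentive compatibility, individual rationality, and budget balance put the first best out of reach, already for one buyer and one seller~\cite{MS83}.
One therefore asks what fraction of it a simple mechanism can secure.

In \emph{bilateral trade}, the standard candidate is the random-offerer mechanism, in which a fair coin decides who makes a take-it-or-leave-it offer.
Write $\rho$ for its worst-case fraction of the first best.
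Deng et al.~\cite{DMSW22} proved $\rho\ge1/8.23$.
The bound rose to $1/3.15$~\cite{Fei22,HW25}, then to $1/\pi$~\cite{Jo26}, and then to $1/e$~\cite{BWZ26}.
A parallel sequence of examples~\cite{CGMZ21,BDK21,CGLM26,Jo26} led to the bound $\rho<0.436944$ of Shang and Chen~\cite{SC26}.

In a \emph{matching market}, a bipartite graph lists the possible trades.
Br\"ustle et al.~\cite{BCWZ17} extended the two offering mechanisms to this setting, and the equal mixture of their extensions is the \emph{Generalized Random-Offerer} (GRO) mechanism.
Babaioff et al.~\cite{BRTW26} proved a $1/3.15$ guarantee for GRO under any downward-closed constraint.
Bei, Wu, and Zhou~\cite{BWZ26} improved it to $1/e$ and gave a matching example.
In that example, a knapsack constraint lets one deterministic trade displace many random ones at once.
Ordinary matching offers no such global alternative, and they asked what GRO guarantees there.

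We show that the worst bipartite matching market for GRO is a single edge, and that the resulting guarantee is strictly larger than $1/e$.

\subsection{Our Results}

Our results cover a class of \emph{matroidal} markets (Definition~\ref{def:matroidal}), which contains:
\begin{itemize}[itemsep=1pt]
\item ordinary matching in an arbitrary bipartite graph;
\item double auctions with arbitrary matroid constraints on the trading buyers and on the trading sellers;
\item markets with disjoint trading edges and an arbitrary matroid constraint on the edges.
\end{itemize}
Types are independent with finite means, and no regularity is assumed.

\begin{theorem}[Main theorem, informal]
In every matroidal market, GRO obtains at least a $\rho$ fraction of first-best GFT.
In each of the three families above, its worst-case fraction is exactly $\rho$.
\end{theorem}

The second sentence follows from the first because each family contains bilateral trade.
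The proof uses the bilateral guarantee as a black box, so every bound on $\rho$ transfers without loss.
To obtain an explicit improvement, we prove $\rho\ge3/8$.

\begin{corollary}\label{cor:explicit}
In every matroidal market, GRO obtains at least $3/8>1/e$ of first-best GFT.
\end{corollary}

Some structural assumption is necessary, since the tight example of~\cite{BWZ26} has disjoint edges and one knapsack constraint.
Our theorem says that no matroid can play the role of that knapsack.
We do not determine the number $\rho$.
With~\cite{SC26}, the results here place the common value in $[3/8,0.436944)$.

\subsection{Technical overview}

The GFT of an offering mechanism is the profit of the offering side plus the information rent of the responding side.
The $1/e$ analysis keeps only profit, and its profit inequality is tight even in bilateral trade~\cite[Section~4.1]{BWZ26}.
Any improvement must therefore count rents.
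The difficulty is that competition can destroy them: a rival with a slightly higher virtual value may take the item from a buyer whose true value is much higher.

\paragraph{Trading rent for profit.}
Suppose first best uses the edge $(i,j)$, and let $a$ be the virtual value that buyer $i$ must exceed to beat her rivals.
If $a$ is larger than the seller's cost $c_j$, then $i$ is priced as though the cost were $a$, and she loses rent.
In return, a rival supplies the profit $a-c_j$ whether or not $i$ buys.
A matroid rank argument shows that all edges of the first-best matching can claim this compensation simultaneously.

\paragraph{The local problem.}
After conditioning on the other agents, we face bilateral trade with a floor $a$ on costs and a ceiling $b$ on values.
This is not itself a bilateral instance.
We write its seller distribution above $a$ as a mixture of two distributions.
In one, the cheap sellers sit at $a$.
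In the other, they are replaced by a rare and extremely cheap seller.
Applying the bilateral guarantee to both removes the floor without loss, and a reflection then removes the ceiling.

\paragraph{The bilateral bound.}
We prove $\rho\ge3/8$ by induction on the number of types, with a hypothesis that keeps a reserve proportional to the profit of the cheapest seller.
There are two cases, according to whether her price exceeds the virtual cost of the next seller.
Each case uses the rent of one side.

\subsection{Other related work}

\paragraph{Second-best guarantees.}
The best mechanism obtains half of first best in the worst case, in bilateral trade~\cite{LQRW26}, in matching markets~\cite{BLWZ26}, and in multidimensional markets~\cite{BCWWX26}.
The closest reduction to ours is due to Liu, Qin, and Wang~\cite{LQW26}, who transfer bilateral Lagrangian bounds to all downward-closed matching markets.
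Their reduction preserves the optimal value of an objective, and for GRO it bounds the sum of the two one-sided profits.
Ours preserves the actual GFT of the mechanism, which requires more than downward closedness unless $\rho=1/e$.

\paragraph{Technical connections.}
The decomposition of first best into edge-selection regions comes from~\cite{BRTW26,BLWZ26,BWZ26}.
Lemma~\ref{lem:region} is a matroid refinement of the description of these regions in~\cite{BLWZ26}.
Viewing a matching as a matroid base goes back to the linking systems of Schrijver~\cite{Sch79}.
Section~\ref{sec:bilateral} uses the surplus gap $\SO+\BO-\lambda\FB$ and the freedom to change the buyer distribution under an equal-revenue curve.
Shang and Chen~\cite{SC26} use both to construct hard instances.

\section{Preliminaries}

We write $z_+=\max\{z,0\}$, use $\vee$ and $\wedge$ for maximum and minimum, and let $|\mu|$ denote the total mass of a measure $\mu$.

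\subsection{Model and notation}

There are finite sets $B$ of buyers and $S$ of sellers, edges $E\subseteq B\times S$, and a nonempty downward-closed family $\cF$ of matchings.
Values $v_i\sim\mu_i$ and costs $c_j\sim\nu_j$ are independent and nonnegative, with finite means.
Set
\[
 \GFT(M)=\sum_{(i,j)\in M}(v_i-c_j),\qquad \FB=\E\max_{M\in\cF}\GFT(M).
\]

Let $\phi_i$ be the ironed virtual value of buyer $i$ and $\psi_j$ the ironed virtual cost of seller $j$~\cite{Mye81}.
Each is a function of that agent's own type.
Almost surely they are finite, with $\phi_i\le v_i$ and $\psi_j\ge c_j$.
The Generalized Sellers-Offering Mechanism (GSOM) and the Generalized Buyers-Offering Mechanism (GBOM) choose, respectively,
\[
 M^S\in\arg\max_{M\in\cF}\sum_{(i,j)\in M}(\phi_i-c_j),\qquad
 M^B\in\arg\max_{M\in\cF}\sum_{(i,j)\in M}(v_i-\psi_j),
\]
with ties broken by any fixed order.
GRO runs each with probability $1/2$.
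With threshold payments it is dominant-strategy incentive compatible, ex-post individually rational, and ex-ante weakly budget balanced~\cite{BCWZ17}.

For a matching $M$, let $X(M)\subseteq B\cup S$ consist of the matched buyers and the unmatched sellers.
These are the agents who hold an item after trade.

\begin{definition}\label{def:matroidal}
A market is \emph{matroidal} if at least one of the following holds.
\begin{enumerate}[label=(M\arabic*),itemsep=1pt]
\item The sets $X(M)$, $M\in\cF$, are the bases of a matroid on $B\cup S$.
\item The edges are pairwise disjoint, and $\cF$ is the family of independent sets of a matroid on $E$.
\end{enumerate}
\end{definition}

If $\cF$ contains all matchings of the graph, then (M1) holds with a transversal matroid: join each seller to her own item and each buyer to the items of her neighbors.
Appendix~\ref{app:double} checks (M1) for double auctions with matroid constraints.
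We write $\rk$ and $\cl$ for matroid rank and closure.

\subsection{Bilateral benchmarks}

A \emph{bilateral instance} is a pair $(\mu,\nu)$ of finite Borel measures on $\R$ with finite first moments, describing values and costs.
Put
\[
 D(t)=\mu[t,\infty),\quad F(t)=\nu(-\infty,t],\quad
 H(c)=\int_c^\infty D(t)\dd t,\quad G(v)=\int_{-\infty}^vF(t)\dd t.
\]
The optimal profits of a seller with cost $c$ and a buyer with value $v$ are
\[
 \Pi(c)=\max_{t\ge c}(t-c)D(t),\qquad U(v)=\max_{t\le v}(v-t)F(t).
\]
Let $p(c)$ be the seller's highest optimal offer and $q(v)$ the buyer's lowest optimal offer.
When the optimal profit is zero, set $p(c)=\infty$ or $q(v)=-\infty$, meaning no trade.
Both functions are nondecreasing.
Among all optimal offers, these generate the least GFT, namely
\[
 W(c)=\int_{[p(c),\infty)}(v-c)\dd\mu=\Pi(c)+H(p(c)),\qquad
 V(v)=\int_{(-\infty,q(v)]}(v-c)\dd\nu=U(v)+G(q(v)).
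\]
Define $\SO=\int W\dd\nu$, $\BO=\int V\dd\mu$, and $\FB=\iint(v-c)_+\dd\mu\dd\nu$.
The \emph{reflection} of an instance negates all types and exchanges the two agents.
It preserves $\FB$ and exchanges $\SO$ and $\BO$.

We use the standard link between ironing and optimal offers~\cite{Mye81}.
For each fixed $t$, almost surely,
\begin{equation}\label{eq:ironing}
 \phi>t\iff v\ge p(t),\qquad\qquad \psi<t\iff c\le q(t).
\end{equation}

Define $\rho$ as the infimum of $(\SO+\BO)/(2\FB)$ over finitely supported instances with $\FB>0$.
The following routine lemma is proved in Appendix~\ref{app:approx}.

\begin{lemma}\label{lem:approx}
Every bilateral instance satisfies $\SO+\BO\ge2\rho\,\FB$.
Moreover, $\rho$ is the worst-case first-best fraction of the random-offerer mechanism, and of GRO on a single edge, under any tie-breaking rule.
\end{lemma}

\section{From Matroidal Markets to Bilateral Trade}\label{sec:reduction}

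\begin{theorem}[Main theorem]\label{thm:main}
In every matroidal market,
\[
 \tfrac12\E[\GFT(M^S)]+\tfrac12\E[\GFT(M^B)]\ge\rho\,\FB.
\]
The constant $\rho$ is best possible for every class of matroidal markets that contains bilateral trade.
\end{theorem}

The last sentence follows from Lemma~\ref{lem:approx}.
Throughout this section $\lambda=2\rho$.
We have $\lambda\le1$ by the examples in~\cite{CGMZ21,BDK21}.
Sections~\ref{sec:regions}--\ref{sec:localproof} treat (M1), and Section~\ref{sec:disjoint} treats (M2).

Condition (M1) has a \emph{mirror symmetry}: exchange buyers and sellers, negate all types and virtual types, and pass to the dual matroid.
This preserves GFT and exchanges GSOM and GBOM.
The arguments below do not use nonnegativity of types, so they apply to the mirrored market.

\subsection{First-best edge-selection regions}\label{sec:regions}

Give buyer $i$ weight $v_i$ and seller $j$ weight $c_j$.
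Then $\GFT(M)$ is the weight of $X(M)$ minus the weight of $S$.
Order the agents by weight, breaking ties by a fixed order that ranks sellers above buyers, and write $\succ$ for the result.
Let $X^*$ be the greedy base, so that
\[
 x\in X^*\iff x\notin\cl\{y:y\succ x\}.
\]
It is the unique maximum-weight base after a fixed infinitesimal perturbation of the weights.
Its complement is the greedy base of the dual matroid for the reversed order.
Fix one feasible matching for each base, and let $M^*$ be the one assigned to $X^*$.
Then $\FB=\E[\GFT(M^*)]$.

Next we measure the competition under GSOM.
For $t\in\R$ and $(i,j)\in E$, define
\[
 Z_t=\{i'\in B:\phi_{i'}>t\}\cup\{j'\in S:c_{j'}>t\},\qquad
 a_{ij}=\sup\bigl\{t:i\in\cl(Z_t\setminus\{i,j\})\bigr\},
\]
with $\sup\varnothing=-\infty$.
Thus $i\in\cl(Z_t\setminus\{i,j\})$ exactly when $t<a_{ij}$.
Let $-b_{ij}$ be the corresponding quantity in the mirrored market.
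Neither $a_{ij}$ nor $b_{ij}$ depends on $(v_i,c_j)$.

\begin{lemma}[Edge-selection regions]\label{lem:region}
Fix all types except $v_i$ and $c_j$.
The set of pairs $(v_i,c_j)$ for which $(i,j)\in M^*$ is empty or equals
\[
 \{(v,c)\in I\times I':v>c\},
\]
where $I\subseteq[a_{ij},\infty)$ is an up-set and $I'\subseteq(-\infty,b_{ij}]$ is a down-set.
\end{lemma}

\begin{proof}
If $(i,j)\in M^*$, then $X^*-i+j$ is a base by downward closedness.
Hence $i\succ j$, which means $v_i>c_j$.

Assume $v_i>c_j$.
Then $i\in X^*$ if and only if $i\notin\cl\{x\notin\{i,j\}:x\succ i\}$.
This condition involves $v_i$ but not $c_j$, and it defines an up-set $I$.
If $v_i<a_{ij}$, then $Z_{v_i}\setminus\{i,j\}$ spans $i$.
All members of this set rank above $i$, since values dominate virtual values.
Thus $v_i\notin I$.
By mirror symmetry, $j\notin X^*$ if and only if $c_j$ lies in a down-set $I'\subseteq(-\infty,b_{ij}]$.

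When both conditions hold, $X^*$ is the best base containing $i$ and omitting $j$.
That base does not depend on $(v_i,c_j)$, so its matching contains $(i,j)$ either always or never.
\end{proof}

\subsection{A pointwise bound on GFT}

\begin{proposition}[Rent or profit]\label{prop:pointwise}
At almost every type profile,
\begin{align}
 \GFT(M^S)&\ge\sum_{(i,j)\in M^*}\Bigl[(a_{ij}-c_j)_++\bigl(v_i-(c_j\vee a_{ij})\bigr)\1\{\phi_i>c_j\vee a_{ij}\}\Bigr],\label{eq:pointS}\\
 \GFT(M^B)&\ge\sum_{(i,j)\in M^*}\Bigl[(v_i-b_{ij})_++\bigl((v_i\wedge b_{ij})-c_j\bigr)\1\{\psi_j<v_i\wedge b_{ij}\}\Bigr].\label{eq:pointB}
\end{align}
\end{proposition}

\begin{proof}
By mirror symmetry it suffices to prove \eqref{eq:pointS}.
Write $t_{ij}=c_j\vee a_{ij}$.
The base $X(M^S)$ has maximum weight when buyers are weighted by $\phi_i$ and sellers by $c_j$.
It therefore contains $\rk Z_t$ elements of $Z_t$ for every $t$, and
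\[
 \sum_{(i,j)\in M^S}(\phi_i-c_j)=\int_\R\bigl(\rk Z_t-|S\cap Z_t|\bigr)\dd t.
\]

Fix $t$ and consider the feasible matching
\[
 M_t=\{(i,j)\in M^*:c_j\le t<\phi_i\vee a_{ij}\}.
\]
The base $X(M_t)$ contains the buyers of $M_t$ and all of $S\cap Z_t$, so these agents form an independent set.
Each buyer of $M_t$ lies in $\cl Z_t$, because $\phi_i>t$ or $a_{ij}>t$.
Hence $\rk Z_t\ge|M_t|+|S\cap Z_t|$.
Integrating over $t$ gives
\begin{equation}\label{eq:profitpart}
 \sum_{(i,j)\in M^S}(\phi_i-c_j)\ge\sum_{(i,j)\in M^*}\bigl[(a_{ij}-c_j)_++(\phi_i-t_{ij})_+\bigr].
\end{equation}

Now let $(i,j)\in M^*$ satisfy $\phi_i>t_{ij}$, and take $t=t_{ij}$.
Then $i\in Z_t$, $j\notin Z_t$, and $i\notin\cl(Z_t\setminus\{i\})$.
Every maximal independent subset of $Z_t$ contains $i$, so $M^S$ matches $i$.
Since $v_i\ge\phi_i$ for all buyers,
\[
 \sum_{(i,j)\in M^S}(v_i-\phi_i)\ge\sum_{(i,j)\in M^*}(v_i-\phi_i)\1\{\phi_i>t_{ij}\}.
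\]
Adding this to \eqref{eq:profitpart} proves \eqref{eq:pointS}.
\end{proof}

\subsection{From a local bound to the approximation guarantee}

For a bilateral instance, $a\in[-\infty,\infty)$, and $b\in(-\infty,\infty]$, define
\[
 \SO_a=\int\bigl[W(c\vee a)+|\mu|(a-c)_+\bigr]\dd\nu,\qquad
 \BO_b=\int\bigl[V(v\wedge b)+|\nu|(v-b)_+\bigr]\dd\mu,
\]
and put $J_{a,b}=\SO_a+\BO_b-\lambda\FB$.
Lemma~\ref{lem:approx} says that $J_{-\infty,\infty}\ge0$.

\begin{theorem}[Local bound on GFT]\label{thm:local}
If $\mu$ is supported on $[a,\infty)$ and $\nu$ is supported on $(-\infty,b]$, then $J_{a,b}\ge0$.
\end{theorem}

We first derive the main theorem from this bound.

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textup{(M1)}]
Fix an edge $(i,j)$ and condition on all other types.
Suppose the selection region is nonempty, and take $I,I'$ from Lemma~\ref{lem:region}.
Let $\mu$ be the restriction of $\mu_i$ to $I$, and let $\nu$ be the restriction of $\nu_j$ to $I'$.
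Write $a=a_{ij}$ and $b=b_{ij}$.
By independence, the conditional contribution of the edge to first best is $\FB(\mu,\nu)$.

On $I\times I'$, the summand in \eqref{eq:pointS} vanishes unless $v>c$.
Let $p_i$ be the price function of the unrestricted prior $\mu_i$.
By \eqref{eq:ironing}, the conditional contribution of the edge to \eqref{eq:pointS} is
\[
 \int\Bigl[|\mu|(a-c)_++\int\bigl(v-(c\vee a)\bigr)\1\{v\ge p_i(c\vee a)\}\dd\mu\Bigr]\dd\nu.
\]
We compare the inner integral with $W(c\vee a)$, computed for $\mu$.
If $p_i(c\vee a)$ lies in $I$ or is infinite, it is also the price chosen against $\mu$, and the two quantities are equal.
Otherwise it lies below $I$, so all buyers in $I$ trade and the inner integral is at least $W(c\vee a)$.
The contribution is therefore at least $\SO_a$.

Symmetrically, the edge contributes at least $\BO_b$ to \eqref{eq:pointB}.
Apply Theorem~\ref{thm:local}, average over the other types, and sum over edges.
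\end{proof}

\subsection{Proof of the local bound on GFT}\label{sec:localproof}

\begin{lemma}[Adding a floor]\label{lem:floor}
Fix $b\in(-\infty,\infty]$.
Suppose $J_{-\infty,b}\ge0$ for every instance with costs at most $b$.
Then $J_{a,b}\ge0$ for every real $a$ and every instance with costs at most $b$ and values at least $a$.
\end{lemma}

Theorem~\ref{thm:local} follows in three steps.
The lemma with $b=\infty$ proves it for $J_{a,\infty}$.
Reflection proves it for $J_{-\infty,b}$.
A second use of the lemma proves it for $J_{a,b}$.

\begin{proof}[Proof of Lemma~\ref{lem:floor}]
Translate so that $a=0$.
If no cost is negative, then $J_{0,b}=J_{-\infty,b}$.
If no cost is positive, then $\SO_0\ge|\mu|\int(-c)\dd\nu$ and $\BO_b\ge|\nu|\int v\dd\mu$, and these bounds sum to $\FB$.
We may thus assume that $\nu$ has mass on both sides of $0$.
In particular, $b>0$ and $U(0)>0$.

\paragraph{The critical buyer.}
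Let
\[
 z=\sup\{v\in(0,b]:q(v)\le0\}.
\]
We have $z>0$ because $U(0)>0$, and $z<\infty$ because some costs are positive.
Also $q(z)\le0$, since both $U(v)$ and $\max_{t\le0}(v-t)F(t)$ are continuous in $v$.
Put
\[
 u=U(z),\qquad \sigma=u/z,\qquad \theta=F(0)/\sigma\in(0,1].
\]
Write $\hat v=v\wedge b$.
Call a buyer \emph{low} if $\hat v\le z$ and \emph{high} otherwise.
A high buyer satisfies
\begin{equation}\label{eq:high}
 F(q(\hat v))\ge\sigma,\qquad U(\hat v)\ge\sigma\hat v.
\end{equation}
Indeed, for $z<v'\le\hat v$ we have $q(v')>0$, so $v'F(q(\hat v))\ge v'F(q(v'))\ge u$.
Letting $v'\downarrow z$ proves the first inequality, for every value in $(z,b]$.
The second follows from $U(\hat v)\ge U(v')+(\hat v-v')F(q(v'))\ge u+(\hat v-v')\sigma$.

View a bounded, nondecreasing, right-continuous function $\Phi\ge0$ on $[0,\infty)$ as a cost distribution with an atom $\Phi(0)$ at $0$.
Keeping the original function $q$, define the linear functional
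\[
 \cL(\Phi)=\int(W-\lambda H)\dd\Phi+\Phi(\infty)H(b)
 +\int_{\rm high}\Bigl[(\hat v-q(\hat v))\Phi(q(\hat v))+\int_0^{q(\hat v)}\Phi(t)\dd t\Bigr]\dd\mu.
\]

\paragraph{The original instance.}
For $c<0$ we have $H(c)=H(0)-|\mu|c$.
Therefore
\[
 J_{0,b}=\cL(F)+(1-\lambda)|\mu|G(0)+\mu({\rm high})G(0)+\int_{\rm low}V(\hat v)\dd\mu.
\]
Since $q(z)\le0$, we have $u\le zF(0)+G(0)$, that is, $G(0)\ge(1-\theta)u$.
A low buyer can offer $q(z)$, which gives
\[
 V(\hat v)\ge U(\hat v)\ge u-(z-\hat v)F(0)=\theta\sigma\hat v+(1-\theta)u.
\]
Combining these facts with $\lambda\le1$ yields
\begin{equation}\label{eq:original}
 J_{0,b}\ge\cL(F)+\theta\sigma\int_{\rm low}\hat v\dd\mu+(1-\theta)(2-\lambda)u|\mu|.
\end{equation}

\paragraph{Two comparison instances.}
On $[0,\infty)$, set
\[
 \Phi_1=F\vee\sigma,\qquad \Phi_0=F\wedge\frac{F-F(0)}{1-\theta},
\]
omitting $\Phi_0$ if $\theta=1$.
Both functions equal $F$ wherever $F\ge\sigma$, and
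\begin{equation}\label{eq:mixture}
 F=\theta\Phi_1+(1-\theta)\Phi_0.
\end{equation}

Let $\Phi$ be either $\Phi_1$ or $\Phi_0\vee\varepsilon$ with $0<\varepsilon<\sigma$.
In the first case put $\varepsilon=\sigma$, so that $\Phi(0)=\varepsilon$ in both cases.
Move the atom of $\Phi$ from $0$ to $z-u/\varepsilon\le0$, and pair the resulting cost distribution with $\mu$.
All its costs are at most $b$, so the hypothesis of the lemma applies.

Since $\Phi\le F\vee\sigma$, no offer earns buyer $z$ more than $u$, and buying only the moved atom earns exactly $u$.
Low buyers therefore trade with that atom at most, generating GFT at most $u-\varepsilon(z-\hat v)$.
For a high buyer, \eqref{eq:high} shows that $q(\hat v)$ still earns $U(\hat v)$.
Every offer earns at most
\[
 \max\{U(\hat v),\ \sigma\hat v,\ u+\varepsilon(\hat v-z)\}=U(\hat v).
\]
Thus $q(\hat v)$ remains optimal.
Her GFT is at most the corresponding integrand of $\cL(\Phi)$ plus $u-\varepsilon z$.

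For $\Phi=\Phi_1$ the atom does not move, and the hypothesis gives
\begin{equation}\label{eq:comp1}
 \cL(\Phi_1)+\sigma\int_{\rm low}\hat v\dd\mu\ge0.
\end{equation}
For $\Phi=\Phi_0\vee\varepsilon$, let $\varepsilon\downarrow0$.
The moved atom contributes at most
\[
 \varepsilon(1-\lambda)H(z-u/\varepsilon)=(1-\lambda)u|\mu|+O(\varepsilon)
\]
to $\SO-\lambda\FB$.
The buyer terms outside $\cL(\Phi)$ total at most $u|\mu|$, and $\cL(\Phi)\to\cL(\Phi_0)$.
Hence
\begin{equation}\label{eq:comp0}
 \cL(\Phi_0)+(2-\lambda)u|\mu|\ge0.
\end{equation}
By \eqref{eq:mixture}, the right side of \eqref{eq:original} is $\theta$ times the left side of \eqref{eq:comp1} plus $1-\theta$ times the left side of \eqref{eq:comp0}.
\end{proof}

\subsection{Disjoint edges with a matroid constraint}\label{sec:disjoint}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textup{(M2)}]
Delete the edges that are never feasible, and number the rest.
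For edge $k=(i,j)$, put
\[
 x_k=v_i-c_j,\qquad x_k^S=\phi_i-c_j,\qquad x_k^B=v_i-\psi_j,\qquad y_k=x_k^S\vee x_k^B\le x_k.
\]
For edge weights $w$, let
\[
 \Omega(w)=\max_{M\in\cF}\sum_{k\in M}w_k=\int_0^\infty\rk\{k:w_k>t\}\dd t.
\]
We replace $x$ by $y$ one edge at a time.
Give edges $l<k$ weight $y_l$ and edges $l>k$ weight $x_l$.
Let $\tau_k$ be the least $t\ge0$ for which the edges other than $k$ of weight above $t$ do not span $k$.
Then $\tau_k$ is independent of the types on edge $k$.
As a function of the $k$th weight $w_k$, the optimum is a constant plus $(w_k-\tau_k)_+$.
Telescoping gives
\begin{equation}\label{eq:hybrid}
 \Omega(x)=\Omega(y)+\sum_k\bigl[(x_k-\tau_k)_+-(y_k-\tau_k)_+\bigr].
\end{equation}

The weights defining $\tau_k$ dominate both $x^S$ and $x^B$.
So for $A\in\{S,B\}$, the matching $M^A$ contains $k$ whenever $x_k^A>\tau_k$, and
\begin{equation}\label{eq:hybridrent}
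 \GFT(M^A)\ge\Omega(x^A)+\sum_k(x_k-x_k^A)\1\{x_k^A>\tau_k\}.
\end{equation}
Condition on $\tau_k$ and apply Lemma~\ref{lem:approx} to edge $k$ with its costs raised by $\tau_k$.
By \eqref{eq:ironing},
\begin{equation}\label{eq:hybridbil}
 \lambda\E(x_k-\tau_k)_+\le\sum_{A\in\{S,B\}}\E\bigl[(x_k^A-\tau_k)_++(x_k-x_k^A)\1\{x_k^A>\tau_k\}\bigr].
\end{equation}
By \eqref{eq:hybrid}--\eqref{eq:hybridbil}, it remains to prove the pointwise inequality
\begin{equation}\label{eq:hybridpoint}
 \lambda\Omega(y)+\sum_k\bigl[(x_k^S-\tau_k)_++(x_k^B-\tau_k)_+-\lambda(y_k-\tau_k)_+\bigr]\le\Omega(x^S)+\Omega(x^B).
\end{equation}

Fix $t\ge0$, and let $E^A=\{k:x_k^A>t\}$ and $C=\{k:\tau_k\le t<y_k\}$.
No $k\in C$ is spanned by the other members of $E^S\cup E^B$, so $C$ is independent.
Extend it to a maximal independent subset $C'$ of $E^S\cup E^B$.
The left side of \eqref{eq:hybridpoint} is the integral over $t$ of
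\[
 \lambda|C'\setminus C|+|C\cap E^S|+|C\cap E^B|\le|C'\cap E^S|+|C'\cap E^B|\le\rk E^S+\rk E^B.
\]
Integrating proves \eqref{eq:hybridpoint}.
\end{proof}

\section{A \texorpdfstring{$3/8$}{3/8} Guarantee}\label{sec:bilateral}

We now prove $\rho\ge3/8$, which together with Theorem~\ref{thm:main} gives Corollary~\ref{cor:explicit}.
In this section,
\[
 J=\SO+\BO-\tfrac34\FB,\qquad \gamma=\log\tfrac74=0.5596\ldots
\]

\begin{theorem}\label{thm:bilateral}
Every finitely supported bilateral instance with lowest cost $c_0$ satisfies
\[
 J\ge\gamma\,\Pi(c_0)F(c_0).
\]
In particular, $\rho\ge3/8$.
\end{theorem}

Suppose the theorem fails, and choose a counterexample with the fewest atoms, counting both sides.
Translate it so that the costs are $0=c_0<\dots<c_N$, and write $F_j=F(c_j)$.
Values at most $0$ play no role, so by minimality all values are positive.

\subsection{The form of a minimal counterexample}

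\begin{lemma}\label{lem:normal}
The counterexample can be chosen with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item There are buyer values $z_1\le\dots\le z_N$ with $(z_j-c_j)F_j=(z_j-c_{j-1})F_{j-1}$.
For $j\ge1$, a buyer $v$ offers at least $c_j$ exactly when $v>z_j$.
\item Every buyer value $v\le p(0)$ satisfies $vD(v)=\Pi(0)$.
\item If the lowest buyer value $v_0$ is below $p(0)$, then $V(v_0)<\frac34G(v_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Freeze the offer of each buyer.
The vectors $0\le F_0\le\dots\le F_N$ for which these offers remain optimal form a pointed polyhedral cone.
With frozen offers, $J-\gamma\Pi(0)F_0$ is linear on this cone, and it is at least its value with lowest optimal offers.
It is therefore negative on some extreme ray, and we move to that ray.
No seller atom vanishes there, since that would give a smaller counterexample.

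Join two costs if they are both optimal offers for some buyer.
This graph is connected.
Otherwise we could multiply the $F_j$ in one component by $1\pm\varepsilon$ and remain in the cone, contradicting extremality.
An offer $c_j$ is optimal for $v$ exactly when the point $(F_j,c_jF_j)$ minimizes $y-vx$ among these points.
Hence all the points lie on their lower convex hull, and the slope $z_j$ between consecutive points is a buyer value.
This proves (i).

Now fix a value $v<p(0)$ and vary $D(v)$ alone, keeping $D$ nonincreasing and $vD(v)\le\Pi(0)$.
Every seller still makes the same offer, which is at least $p(0)$.
The buyers' offers are also unchanged.
Thus $J$ is affine in $D(v)$, and one endpoint of the allowed interval is a counterexample.
No atom can vanish there, so that endpoint has $vD(v)=\Pi(0)$.
Doing this for each $v$ gives (ii).
If (iii) failed, deleting the lowest buyer would give a smaller counterexample.
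\end{proof}

The numbers $z_j$ are the virtual costs, and $z_j>c_j$.
We distinguish whether some virtual cost $z_j$ lies below the cheapest seller's price.

\subsection{A virtual cost below the lowest price}

Assume $N\ge1$ and $z_1<p(0)$.
Scale money and the two measures so that $z_1=\Pi(0)=F(0)=1$.
Call buyers with value at most $1$ \emph{low}.
They offer $0$.
Let $1/r$ be the smallest value above $1$, and let $q=c_k$ for the last index $k$ with $z_k=1$.
Set
\[
 s=F(q)=\frac1{1-q},\qquad \delta=s-1=sq,\qquad g=G(q).
\]
By Lemma~\ref{lem:normal}(ii), the buyers above $1$ have mass $r$, and $D(v_0)=1/v_0$.
The offer $0$ is optimal for value $1$, and the offer $q$ is optimal for value $1/r$.
Hence, for $0\le t<1$,
\begin{equation}\label{eq:envelopes}
 F(t)\le\frac1{1-t},\qquad F(t)\le\frac{1+\delta(1-r)}{1-rt}.
\end{equation}
In particular, $q\le g\le\log s$.
Put $\tau=0.45$.
The convex function $-\frac34\log(1-t)-t$ vanishes at $0$ and is negative at $\tau$.
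Lemma~\ref{lem:normal}(iii) therefore gives $v_0>\tau$.

\paragraph{Two smaller instances.}
Raise all costs below $q$ to $q$, and either delete the low buyers or keep them.
Both instances have fewer atoms, so each has $J\ge\gamma s\Pi(q)$.
Let $y=1-\Pi(q)$.
Then $0\le y\le qD(p(0))\le qr$.

We compare these instances with the original.
The functions $W$ and $W-\Pi$ are nonincreasing, so $\SO$ falls by at least $W(0)-W(q)\ge y$.
The buyers above $1$ keep their offers, and their contributions to $\BO$ and to $\FB$ both fall by $rg$.
Deleting the low buyers raises $J$ by
\[
 E_1=\int_{\rm low}\bigl(\tfrac34G(v)-v\bigr)\dd\mu.
\]
If $q<v_0$ and we keep them, they now offer $q$, and their contribution to $J$ rises by
\[
 E_2=\int_{\rm low}\bigl(\tfrac34g+\delta(v-1)\bigr)\dd\mu.
\]
The original instance has $J<\gamma$.
It follows that
\begin{equation}\label{eq:failure}
 E_\ell>\gamma\delta-(\gamma s-1)y+\tfrac14rg
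\end{equation}
for $\ell=1$, and also for $\ell=2$ if $q<v_0$.
We show that these two inequalities are incompatible.

\paragraph{Deleting the low buyers.}
We have $E_1=\int_0^1(D(t)-r)(\frac34F(t)-1)\dd t$.
The interval $(0,\tau)$ contributes a nonpositive amount, because $D$ is constant there and $\frac34G(\tau)<\tau$.
Put $\bar F(t)=s\wedge\frac1{1-t}$.
By \eqref{eq:envelopes}, $(1-rt)F(t)\le r+(1-r)\bar F(t)$.
Using $0\le D(t)-r\le(1-rt)/t$ and $\int_\tau^1(t-\frac14)\dd t/t<0.351$, we obtain
\begin{equation}\label{eq:E1}
 E_1\le(1-r)A+0.351\,r,\qquad\text{where }A=\int_\tau^1\bigl(\tfrac34\bar F(t)-1\bigr)_+\frac{\dd t}t.
\end{equation}
Since $\log(1/\tau)<0.8$, we have $A\le(0.6\delta-0.2)_+$.
For $\delta\ge1$, the bound $\bar F\le2+(\delta-1)\1\{t>\frac12\}$ also gives $A\le0.4+0.52(\delta-1)$.
Thus $A\le\gamma\delta$ in all cases.

If $\gamma s>1$, then $q>1-\gamma>0.44$.
The right side of \eqref{eq:failure} is then at least $(1-r)\gamma\delta+\frac54rq$, contradicting \eqref{eq:E1}.
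So $\gamma s\le1$, and \eqref{eq:failure} gives
\begin{equation}\label{eq:firsttest}
 \gamma\delta<(1-r)A+r\bigl(0.351-\tfrac14q\bigr).
\end{equation}
If $\delta\ge1/2$, then $\gamma\delta+q/4>0.36$, which contradicts \eqref{eq:firsttest}.
Hence $\delta<1/2$ and $q<1/3<v_0$.

\paragraph{Keeping the low buyers.}
Their mass is $1/v_0-r$, and $\int_{\rm low}v\dd\mu\le1+\log(1/v_0)-r$.
Put $w=rv_0$ and $\theta=1-(g/\delta)(\frac34-w)$.
We have $\theta>0$ because $g\le\delta$, and
\[
 E_2-\tfrac14rg\le\delta\Bigl(1+\log\frac1{v_0}-\frac\theta{v_0}\Bigr)\le\delta\log\frac1\theta.
\]
By \eqref{eq:failure} and $\gamma s\le1$, this forces $\theta<4/7$.

The function $x/\log(1+x)=\int_0^1(1+x)^h\dd h$ is concave.
Its chords give
\[
 \frac\delta{\log(1+\delta)}\ge1+0.466\,\delta\quad(0<\delta\le\tfrac12),\qquad
 \frac w{-\log(1-w)}\ge1-0.534\,w\quad(0<w\le\tfrac13).
\]
From $\theta<4/7$ and $g\le\log(1+\delta)$, we get
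\[
 w<\tfrac34-\tfrac37(1+0.466\,\delta)<0.3215-0.199\,\delta.
\]
Lemma~\ref{lem:normal}(iii) and the second bound in \eqref{eq:envelopes} now give
\[
 1+\delta(1-r)>\frac43\cdot\frac w{-\log(1-w)}\ge\frac43-0.712\,w>1.1044+0.141\,\delta.
\]
Thus $r<0.859-0.1044/\delta$.
By the arithmetic--geometric mean inequality, $r<1.767\,\delta$.
For $\delta\le1/6$ the same bound gives $r<1.4\,\delta$.

\paragraph{The contradiction.}
We bound the right side of \eqref{eq:firsttest} in three ranges.
\begin{itemize}[itemsep=1pt]
\item If $\delta\le1/6$, then $A=0$, and it is at most $0.351\cdot1.4\,\delta<0.5\,\delta$.
\item If $1/6<\delta\le1/3$, then $A=0$ and $q>1/7$, and it is at most $0.3153\cdot1.767\,\delta<0.558\,\delta$.
\item If $1/3<\delta<1/2$, then $q>1/4$, and it is at most $(1-r)(0.6\delta-0.2)+0.2885\,r$.
This expression increases with $r$, so it is at most
\[
 (1-1.767\,\delta)(0.6\,\delta-0.2)+0.51\,\delta\le0.015+0.51\,\delta<0.555\,\delta.
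\]
\end{itemize}
Each bound is smaller than $\gamma\delta$, so this case cannot occur.

\subsection{No virtual cost below the lowest price}

Assume now that $z_j\ge p(0)$ for all $j\ge1$, which includes the case $N=0$.
Scale so that $p(0)=D(1)=1$.
Then $\Pi(0)=1$ and $1\le D(t)\le1/t$ on $(0,1)$.

\paragraph{A recursion.}
Let $F_jn_j$ be the value of $J$ after all costs below $c_j$ are raised to $c_j$.
By minimality, $n_j\ge\gamma\Pi(c_j)$ for $j\ge1$, whereas $n_0<\gamma$.
Put
\[
 K_j=W(c_j)+\tfrac14H(c_j),\qquad L_j=\int_{(c_j,z_j]}(v-c_j)\dd\mu,\qquad m_j=\frac{L_j-n_j}{z_j-c_j}.
\]
Lemma~\ref{lem:normal}(i) gives
\[
 F_jn_j=F_jK_j+\sum_{l>j}(F_l-F_{l-1})(K_l-L_l),\qquad
 \frac{F_j-F_{j-1}}{F_{j-1}}=\frac{c_j-c_{j-1}}{z_j-c_j}.
\]
Subtracting consecutive identities yields $n_{j-1}-K_{j-1}=n_j-K_j-(c_j-c_{j-1})m_j$.
Since $n_N=K_N$,
\begin{equation}\label{eq:recursion}
 n_0=K_0-\sum_{j=1}^N(c_j-c_{j-1})m_j.
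\end{equation}

\paragraph{Bounding the increments.}
For $0\le t<1$ and $y\ge0$, define
\[
 \eta(t)=\frac1{1-t}\int_t^1(D(x)-1)\dd x,\qquad
 \Psi(y)=\begin{cases}\frac47e^y,&y\le\gamma,\\ 1+y-\gamma,&y\ge\gamma.\end{cases}
\]
The function $\eta$ is nonincreasing, and $\Psi$ is increasing.
We claim that
\begin{equation}\label{eq:mbounds}
 m_j\le\tfrac47D(c_j),\qquad\text{and}\qquad m_j\le\Psi(\eta(c_j))\ \text{ if }c_j<1.
\end{equation}

Write $c=c_j$, $z=z_j$, and $m=m_j$, and assume $m>0$.
We have $\Pi(c)>0$ because $z>c$ is a buyer value.
From $L_j\le\int_c^zD$ and $n_j\ge\gamma\Pi(c)$,
\begin{equation}\label{eq:barrier}
 \gamma\Pi(c)\le\int_c^z(D(t)-m)\dd t.
\end{equation}
Since $D(t)\le\Pi(c)/(t-c)$, every $d>0$ satisfies
\begin{equation}\label{eq:logbound}
 \int_c^z\bigl((D(t)\wedge d)-m\bigr)\dd t\le\Pi(c)\bigl(\log(d/m)\bigr)_+.
\end{equation}
Taking $d=D(c)$ proves the first bound in \eqref{eq:mbounds}.

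For the second, note that $z\ge1$ and $\Pi(c)\ge1-c$.
The right side of \eqref{eq:barrier} equals
\[
 (1-c)\eta(c)+\int_c^z\bigl((D(t)\wedge1)-m\bigr)\dd t.
\]
If $m\ge1$, the last integral is at most $(1-c)(1-m)$, so $m\le1+\eta(c)-\gamma$.
If $m<1$, then \eqref{eq:logbound} with $d=1$ gives $\gamma\le\eta(c)+\log(1/m)$.
In either case $m\le\Psi(\eta(c))$.

\paragraph{Summing the increments.}
Let $t\in(c_{j-1},c_j)$.
By \eqref{eq:mbounds} and monotonicity, $m_j\le\frac47D(t)$.
If $t<1$, then also $m_j\le\Psi(\eta(t))$; when $c_j\ge1$, this follows from $m_j\le\frac47=\Psi(0)$.
Put $\alpha=\eta(0)$, and let $T=H(1)$ be the rent that the cheapest seller leaves to the buyer.
Then $K_0=1+T+\frac14(1+\alpha+T)$, and \eqref{eq:recursion} gives
\begin{equation}\label{eq:n0}
 n_0\ge\frac54+\frac\alpha4+\Bigl(\frac54-\frac47\Bigr)T-\int_0^1\Psi(\eta(t))\dd t.
\end{equation}

Let $R=e^\alpha$ and $D_R(t)=R\wedge(1/t)$, and define $\eta_R$ from $D_R$ as $\eta$ was defined from $D$.
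The functions $D$ and $D_R$ have the same integral on $(0,1)$.
For $t\ge1/R$ we have $D(t)\le D_R(t)$, so $\eta(t)\le\eta_R(t)$.
On $[0,1/R]$, the function $t\mapsto\int_0^t(D-R)$ is concave and is nonnegative at both endpoints.
It is therefore nonnegative throughout, and $\eta\le\eta_R$ there as well.
The following inequality is checked in Appendix~\ref{app:numerics}.

\begin{lemma}\label{lem:numerics}
For every $R\ge1$, $\ \int_0^1\Psi(\eta_R(t))\dd t\le\frac54-\gamma+\frac14\log R$.
\end{lemma}

With \eqref{eq:n0}, it gives $n_0\ge\gamma$, a contradiction.
This completes the proof of Theorem~\ref{thm:bilateral}.

\section{Conclusion}

In ordinary bipartite matching, and in matroidal markets generally, GRO has exactly the worst-case efficiency of the bilateral random offerer.
This efficiency is at least $3/8$.
The value $1/e$ for downward-closed markets therefore reflects constraints that matchings alone cannot express.

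The two questions of~\cite{BWZ26} on the exact guarantees for bipartite matching and for bilateral trade thus have the same answer.
We have not computed it, and we do not expect $3/8$ to be tight.
It would also be useful to know whether the reduction extends to an arbitrary bipartite graph with a cap on the number of trades.
That constraint need not satisfy (M1) or (M2).

\appendix

\section{General distributions and ties}\label{app:approx}

We prove Lemma~\ref{lem:approx}.
For the inequality, it suffices to approximate an instance by finitely supported ones so that $\FB$ converges and neither $\SO$ nor $\BO$ increases in the limit.

\paragraph{Bounded supports.}
For large $K$, replace the values above $K$ by one atom at their mean.
Before and after this change, those buyers contribute at most
\[
 \epsilon_K=\iint_{v>K}(|v|+|c|)\dd\mu\dd\nu\longrightarrow0
\]
to each of $\SO$, $\BO$, and $\FB$.
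For a seller with cost at most $K$, offering the mean earns at least as much as any old offer above $K$.
So each seller either keeps her old offer or trades with the new atom only.
Hence $\SO$ rises by at most $\epsilon_K$, while $\BO$ and $\FB$ change by at most $\epsilon_K$.
Treat the costs below $-K$ symmetrically.
Values below all costs and costs above all values can then be deleted.

\paragraph{Finite supports.}
Round values down and costs up to multiples of $\varepsilon^2$, and then raise all costs by $\varepsilon$.
The first best converges as $\varepsilon\to0$.
Consider a seller with old cost $c$, old offer $p=p(c)$, new cost $c'\ge c+\varepsilon$, and new offer $t$.
If she does not trade or $t\ge p$, her GFT is at most $W(c)$.
Otherwise $t<p<\infty$, and the old and new optimality conditions give
\[
 (t-c)D(t)\le(p-c)D(p),\qquad (t-c')D(t)\ge(p-\varepsilon^2-c')D(p).
\]
Subtracting yields $D(t)-D(p)\le\varepsilon D(p)$.
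The additional buyers generate at most $\varepsilon(p-c)D(p)\le\varepsilon W(c)$.
Thus $\SO$ grows by a factor of at most $1+\varepsilon$, and the same holds for $\BO$ by reflection.

\paragraph{Tie-breaking.}
Every choice of optimal offers generates GFT at least $\SO$ and $\BO$, respectively.
By \eqref{eq:ironing}, so do GSOM and GBOM on one edge.
Conversely, translate and normalize a finite instance to obtain probability distributions on $[0,\infty)$, and raise all costs by a sufficiently small $\varepsilon>0$.
Every tie is then resolved as in the definitions of $p$ and $q$.
The GFT of either mechanism tends to $(\SO+\BO)/2$ as $\varepsilon\to0$. \qed

\section{Double auctions with matroid constraints}\label{app:double}

Let $E=B\times S$, and call a matching feasible if its buyers are independent in a matroid on $B$ and its sellers are independent in a matroid on $S$.
We verify the base exchange axiom for (M1).
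For $k=1,2$, let $X_k=B_k\cup(S\setminus S_k)$ with $B_k,S_k$ independent and $|B_k|=|S_k|$.
Take $x\in X_1\setminus X_2$.
We need $y\in(B_2\setminus B_1)\cup(S_1\setminus S_2)$ such that $X_1-x+y$ has the same form.

Suppose $S_1\not\subseteq S_2$.
If $x$ is a buyer, any $y\in S_1\setminus S_2$ works.
If $x$ is a seller, choose $y\in S_1\setminus S_2$ with $S_1+x-y$ independent.
This is possible because a circuit in $S_1+x$ cannot lie inside $S_2$.

Suppose $S_1\subseteq S_2$.
If $x$ is a buyer, then $|B_2|\ge|B_1|$, and we augment $B_1-x$ by some $y\in B_2$.
If $x$ is a seller, then $S_1+x\subseteq S_2$ and $|B_2|>|B_1|$, and we augment $B_1$ by some $y\in B_2$.

\section{Proof of Lemma~\ref{lem:numerics}}\label{app:numerics}

Let $\chi(y)=\Psi(y)-1-y+\gamma$.
This function is nonincreasing and vanishes for $y\ge\gamma$.
We must show $P(R)+Q(R)\le1/4$, where
\[
 P(R)=\int_0^1\eta_R(t)\dd t-\tfrac14\log R,\qquad Q(R)=\int_0^1\chi(\eta_R(t))\dd t.
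\]
Explicitly,
\[
 \eta_R(1-s)=\begin{cases}-\dfrac{\log(1-s)}s-1,&0<s\le1-1/R,\\[6pt] R-1-\dfrac{R-1-\log R}s,&1-1/R\le s\le1.\end{cases}
\]
It is nondecreasing in both $s$ and $R$.
In particular, $Q$ is nonincreasing.
Differentiation gives
\[
 R\int_0^1\partial_R\eta_R(t)\dd t=1-\beta(R),\qquad \beta(R)=(R-1)\log\frac R{R-1},
\]
and $\beta$ is increasing.

For $1<R\le3/2$, the bound $\Psi'\ge4/7$ gives
\[
 R\,(P+Q)'(R)\ge\tfrac47\bigl(1-\tfrac12\log3\bigr)-\tfrac14>0.
\]
So it suffices to consider $R\ge3/2$.

We have $RP'(R)=\frac34-\beta(R)$.
This quantity lies in $(0,0.057)$ at $R=2$, is below $0.023$ at $R=2.2$, and is negative at $R=2.4$.
Hence $P$ increases on $[1,2]$, and
\[
 P(2)=\frac{\pi^2}{12}+\frac{\log^22}2-\frac54\log2<0.1963,\qquad
 \sup_RP(R)\le P(2)+0.057\log\tfrac{11}{10}+0.023\log\tfrac{12}{11}<0.204.
\]

Since $\chi(\eta_R(1-s))$ is nonincreasing in $s$, its left Riemann sums bound $Q(R)$ from above.
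The table lists $10^4\chi(\eta_R(1-s))$, rounded up, with the limiting value at $s=0$.
\begin{center}
\begin{tabular}{lrrrrrrrrrr}
\toprule
$s$&0&.1&.2&.3&.4&.5&.6&.7&.8&.9\\
\midrule
$R=3/2$&1311&1090&855&610&398&286&220&178&150&129\\
$R=2$&1311&1090&855&610&365&142&25&0&0&0\\
\bottomrule
\end{tabular}
\end{center}
Thus $Q(3/2)<0.0523$ and $Q(2)<0.044$.
For $3/2\le R\le2$ we get $P+Q<0.1963+0.0523<1/4$.
For $R\ge2$ we get $P+Q<0.204+0.044<1/4$. \qed

\end{document}
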